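\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sm}{\mathcal S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\ii}{\mathbf I}
\newcommand{\zp}{Z_{\infty}}
\newcommand{\tx}{\tilde X}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\ftr}{\operatorname{Tr}^{f}}
\newcommand{\fstr}{\operatorname{Str}^{f}}
\newcommand{\fdim}{\dim^{f}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}

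\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{An $L^2$ index theorem for end-periodic elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $L^2$ index theorem for elliptic differential operators of any order on manifolds with periodic ends, with no spectral hypothesis at infinity. It extends the theorem of Mrowka, Ruberman, and Saveliev, which concerns Dirac operators with discrete spectral set. The spaces of $L^2$ solutions of the operator and of its adjoint may now be infinite dimensional. We show that they always have regularized dimensions in $[-\infty,\infty)$, relate these by means of the periodic eta-invariant, and determine exactly when they are finite. As an application, we obtain a signature theorem for end-periodic manifolds with no restriction on the end.
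\end{abstract}

\maketitle

\section{Introduction}

This paper counts the square integrable solutions of an elliptic equation on a manifold with a periodic end. The resulting formula applies to every end-periodic elliptic differential operator, and it contains the index theorem of Mrowka, Ruberman, and Saveliev \cite{MRS} as a special case.

The model is the $L^2$ form of the Atiyah--Patodi--Singer theorem \cite[Section 3]{APS}. Attach the cylinder $\R_+\times Y$ to a compact manifold $Z$ with boundary $Y$. Let $\D^+$ be a first order elliptic operator which equals $\sigma(\p/\p\theta-B)$ on the cylinder, with $\sigma$ unitary and $B$ self-adjoint. If $\Hh^+$ and $\Hh^-$ are the $L^2$ kernels of $\D^+$ and of its adjoint $\D^-$, then
\begin{equation}\label{E:aps}
\dim\Hh^+\;=\;\dim\Hh^-+\int_Z\ii\;-\;\frac{\eta_B(Y)+h^+_\infty-h^-_\infty}{2}.
\end{equation}
The index form $\ii$ is the constant term in the short time expansion of the pointwise supertrace of the heat kernel, and $h^\pm_\infty$ count the extended solutions modulo the $L^2$ solutions. The operator does not have to be Fredholm.

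Now replace the cylinder by one half of an infinite cyclic cover $\tx=\bigcup_{n\in\Z}W_n$ of a closed oriented Riemannian manifold $X$. Each $W_n$ is a copy of $X$ cut open along a hypersurface $Y$, and the resulting manifold is
\[
\zp=Z\cup W_0\cup W_1\cup\ldots
\]
Let $\D^+:C^\infty(\zp;\Sm^+)\to C^\infty(\zp;\Sm^-)$ be an elliptic differential operator of order $m\ge1$ between Hermitian bundles. We call it \emph{end-periodic} if the metric, the bundles, and the operator are pulled back from $X$ over the end. Write $\D^-$ for the formal adjoint, $\D=\D^++\D^-$ for the odd operator on $\Sm^+\oplus\Sm^-$, and $\tilde\D$ for its periodic counterpart on $\tx$.

Denote the covering translation by $x\mapsto x+1$. Fix a smooth real function $f$ on $\tx$ with $f(x+1)=f(x)+1$, and extend it from the end to $\zp$. For $\zeta\in\C$ the operator $\D_\zeta=e^{\zeta f}\tilde\D e^{-\zeta f}$ descends to $X$. Put
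\[
k^\pm=\min_{\zeta\in\C}\;\dim\ker\D^\pm_\zeta,\qquad\text{so that}\quad k^+-k^-=\ind\D^+(X).
\]
The \emph{spectral set}, where $\D^+_\zeta$ is not invertible, is discrete if $k^+=k^-=0$ and is the whole plane otherwise. By the criterion of Taubes \cite{Taubes}, in the second case no exponential weight makes $\D^+$ Fredholm.

For a chiral Dirac operator which is Fredholm on $L^2$, Mrowka, Ruberman, and Saveliev \cite[Theorem A]{MRS} proved that
\begin{equation}\label{E:mrs}
\ind\D^+=\int_Z\ii-\int_{W_0}f\,\ii-\frac12\,\eta(X),
\end{equation}
where the periodic $\eta$--invariant is
\begin{equation}\label{E:eta}
\eta(X)=\frac1\pi\int_0^\infty\!\!\int_0^{2\pi}\Tr\left(c_{is}\,\D^+_{is}\,e^{-t\D^-_{is}\D^+_{is}}\right)ds\,dt,\qquad c_\zeta=-\frac{\p\D_\zeta}{\p\zeta}.
\end{equation}
In their setting $c_\zeta$ is Clifford multiplication by $df$, and they express the second integral in \eqref{E:mrs} through a primitive of $\ii$. In \cite[Theorem C]{MRS} they also computed the index for a small positive weight, provided that the spectral set is discrete.

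This theorem has since been extended by Ma \cite{Ma} to the anti-self-dual complex under the non-degeneracy condition of Taubes, and by Taylor \cite{Taylor1} to Fredholm families of Dirac operators. Savin and Zhuikov \cite{SZ} found an index formula for Fredholm operators of any order in dimension two. Each of these theorems requires a problem which is Fredholm for some weight. Hallam and Mathai \cite{HM} allow a non-discrete spectral set in defining $\R/\Z$--valued rho-invariants, which they do by passing to a cycle whose spectral set is discrete.

Many natural operators are left out. Examples are the spin Dirac operator whenever $\hat A(X)\ne0$, and the signature operator whenever $\tx$ has infinite dimensional real homology. Their $L^2$ kernels $\Hh^\pm$ can be infinite dimensional. Let $P^\pm$ be the orthogonal projections onto $\Hh^\pm$, and define the \emph{regularized dimension}
\begin{equation}\label{E:dim}
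\fdim\Hh^\pm=\lim_{\ep\to0+}\left(\Tr\,(e^{-\ep f}P^\pm)-\frac{k^\pm}{1-e^{-\ep}}\right).
\end{equation}
Thus we count the solutions in excess of $k^\pm$ per period. When $k^\pm=0$ this is the ordinary dimension.

It remains to define extended solutions. Let $\chi$ be a cut-off function which is supported in the end and equals one far out. Let $\tilde P$ be the orthogonal projection onto the $L^2$ kernel of $\tilde\D$; we will see that it also acts on sections of small exponential growth. A solution of $\D^\pm u=0$ is \emph{extended} if $e^{-\delta f}u\in L^2$ for all $\delta>0$ and $\tilde P\chi u\in L^2$. Let $h^\pm_\infty$ be the dimension of the space of extended solutions modulo $\Hh^\pm$. On a cylinder $\tilde P=0$, and these are the numbers in \eqref{E:aps}.

\begin{thm}\label{T:main}
Let $\D^+$ be any end-periodic elliptic differential operator. Then the limits \eqref{E:dim} exist in $[-\infty,\infty)$, the numbers $h^\pm_\infty$ are finite, the integral \eqref{E:eta} converges at $t=\infty$, and
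\begin{equation}\label{E:main}
\fdim\Hh^+\;=\;\fdim\Hh^-+\int_Z\ii-\int_{W_0}f\,\ii\;-\;\frac{\eta(X)+h^+_\infty-h^-_\infty}{2}.
\end{equation}
The two sides are finite if and only if $\D^+:L^2_{m,\delta}\to L^2_\delta$ has closed range for small weights $\delta>0$. This is always the case when $k^+k^-=0$.
\end{thm}

For Dirac operators, \eqref{E:eta} converges at $t=0$ as well. In general, $\eta(X)$ means the constant term in the expansion of the integral over $[t,\infty)$ as $t\to0$. For a Fredholm Dirac operator, \eqref{E:main} is \eqref{E:mrs}. All exponential weights are covered too, because $e^{\delta f}\D^+e^{-\delta f}$ is again end-periodic and elliptic.

The condition $k^+k^-=0$ allows $\ind\D^+(X)$ to be arbitrary. For instance, let $X$ be a connected spin manifold of dimension divisible by four. For a generic metric, one of its two chiral Dirac operators is injective \cite{ADH}, so both sides of \eqref{E:main} are finite whatever the value of $\hat A(X)$. The next theorem shows that the condition cannot be weakened.

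\begin{thm}\label{T:sharp}
\textup{(1)} Let $\D^+$ be an end-periodic Dirac operator on a connected manifold, with $k^+k^->0$. Given a ball in $Z$, there is a smooth bundle map $V$ supported in it such that both sides of \eqref{E:main} equal $-\infty$ for $\D^++V$.

\textup{(2)} For any positive integers $k^+$ and $k^-$, there are end-periodic Dirac operators $\D_{(q)}$, $q\in\Z$, on a fixed surface, with these values of $k^\pm$, such that their ends are all isomorphic, $\int_Z\ii=q+(k^++k^-)/2$, and the equation $\D_{(q)}u=0$ has no non-zero solution in any $L^2_\delta$.
\end{thm}

By part (2), the value $-\infty$ cannot be avoided by counting solutions in some other way: the solutions and the end together do not determine $\int_Z\ii$.

The index theorems of Atiyah \cite{Atiyah} and Roe \cite{Roe} also handle infinite dimensional kernels. They compute an index per unit volume, which here corresponds to the number $k^+-k^-$. Theorem \ref{T:main} concerns the next term, which depends on the compact piece $Z$.

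\subsection{An outline of the proof}
The $L^2$ kernel of $\tilde\D^\pm$ has an orthonormal basis formed by the translates of $k^\pm$ exponentially decaying sections $w^\pm_p$, known as Wannier functions. Keeping the forward translates and cutting them off, we obtain maps $U^\pm$ from sequences to sections on $\zp$. Theorem \ref{T:fred} shows, again without any hypothesis, that the bordered operator
\[
\mathbb D=\begin{pmatrix}\D^+&U^-\\ (U^+)^*&0\end{pmatrix}
\]
is Fredholm for small positive weights, and it computes the index. The formula has the shape of \cite[Theorem C]{MRS} with one new term, the sum of the centers of mass of the $w^+_p$ minus that of the $w^-_p$. We then compare $\Hh^\pm$ with the sequence spaces by means of $(U^\pm)^*$. These comparison maps are always semi-Fredholm. Their indices determine $\fdim\Hh^\pm$, and an exact sequence ties them to $\ind\mathbb D$.

Several tools are borrowed. Obtaining the $\eta$--invariant as the defect of a regularized trace is the method of Melrose \cite{Melrose}, adapted to periodic ends in \cite{MRS}. Regularization by a power of a defining function is used in \cite{MN}. Taylor \cite{Taylor2} combines the trace defect with Calder\'on's formula for end-periodic smoothing perturbations of the identity. Bordered operators are known as Grushin problems \cite{SjZ}, and decaying Wannier functions go back to \cite{Kohn,Nenciu}. The appearance of their centers of mass parallels the surface charge theorem of Vanderbilt and King-Smith \cite{VK}.

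\subsection{An application}
The signature operator is never Fredholm on $L^2(\zp)$, and it often has $k^+k^->0$. For example, $k^+=k^-=1$ when $X=(S^1\times S^3)\,\#\,(S^2\times S^2)$. Nevertheless, the signature theorem of \cite{APS} extends to all periodic ends. Denote the Hirzebruch form by $L$.

\begin{thm}\label{T:sign}
For the signature operator on any oriented end-periodic manifold of dimension $4\nu$, the numbers $\fdim\Hh^\pm$ are finite and
\begin{equation}\label{E:sign}
\fdim\Hh^+-\fdim\Hh^-=\int_ZL-\int_{W_0}fL-\frac12\,\eta(X).
\end{equation}
If $H_{2\nu}(\tx;\R)$ is finite dimensional, the left hand side equals $\sign Z$.
\end{thm}

In the last case, if the metric is a product near $Y$, comparison with \cite[Theorem 4.14]{APS} shows that $\frac12\eta(X)+\int_{W_0}fL$ is exactly the classical signature $\eta$--invariant of $Y$. A related comparison in dimension four is \cite[Proposition 1.4]{Ma}.

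\subsection{Organization}
Section \ref{S:periodic} studies the periodic operator, and Section \ref{S:trace} sets up the regularized trace. Convergence of the $\eta$--invariant is proved in Section \ref{S:eta}, and the index of $\mathbb D$ is found in Section \ref{S:fred}. Theorems \ref{T:main}, \ref{T:sign}, and \ref{T:sharp} are proved in Sections \ref{S:proof}, \ref{S:sign}, and \ref{S:examples}, respectively. The heat kernel estimates, which depend on nothing else in the paper, are deferred to Section \ref{S:heat}.

\section{End-periodic operators}\label{S:periodic}

\subsection{Notation}
We regard $X_+=W_0\cup W_1\cup\ldots$ as a subset of both $\zp$ and $\tx$. Fix a collar $N\cong[0,1]\times Y$ in the interior of $W_0$, parallel to $\p Z$. We take $\chi$ to be a smooth function with values in $[0,1]$, equal to $0$ before $N$ and to $1$ after $N$, with $d\chi$ supported in the interior of $N$. Multiplication by $\chi$ transfers sections between $\zp$ and $\tx$. The grading operator is denoted by $\Gamma$, and $\Str A=\Tr(\Gamma A)$. A Dirac operator will mean that of a graded Dirac bundle on an even dimensional manifold.

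For $j\in\Z$ and $\delta\in\R$, let $L^2_{j,\delta}$ be the space of $u$ such that $e^{\delta f}u$ lies in the Sobolev space $L^2_j$. We abbreviate $L^2_{0,\delta}$ to $L^2_\delta$, and write $\ker_\delta\D^\pm$ for the kernel in $L^2_\delta(\zp)$. Since the geometry is bounded, $\D$ and $\tilde\D$ are essentially self-adjoint and satisfy elliptic estimates in all these spaces \cite{Shubin}.

The Fourier--Laplace transform \cite{Taubes} and its inverse are
\begin{equation}\label{E:fl}
\hat u_\zeta(x)=\sum_{n\in\Z}e^{\zeta f(x+n)}u(x+n),\qquad
u=\frac1{2\pi}\int_0^{2\pi}e^{-(\delta+is)f}\,\hat u_{\delta+is}\,ds.
\end{equation}
On the line $\Re\zeta=\delta$ the transform identifies $L^2_{j,\delta}(\tx)$ with $L^2([0,2\pi];L^2_j(X))$, unitarily for $j=0$ and the measure $ds/2\pi$. It takes $\tilde\D$ to $\D_\zeta$, and the skew-adjoint operator $c=[\tilde\D,f]$ to $c_\zeta$.

A family of operators on $X$ is \emph{equivariant} if $A_{\zeta+2\pi i}=e^{2\pi if}A_\zeta e^{-2\pi if}$. Suppose that such a family is holomorphic for $\Re\zeta$ in an open interval $J$. It then defines a periodic operator $\tilde A$ at each weight $\delta\in J$. By Cauchy's theorem, these operators agree on compactly supported sections.

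\subsection{The kernel of the periodic operator}
The operators $\D_{is}$ form a self-adjoint holomorphic family with fixed domain and compact resolvent. Rellich's theorem \cite[II.6.1 and VII.3.1]{Kato} gives the following description in a disc about any $\zeta_0\in i\R$. There are distinct holomorphic functions $\lambda_0\equiv0,\lambda_1,\dots,\lambda_r$ vanishing at $\zeta_0$, and holomorphic finite rank projections $\pi_0,\dots,\pi_r$, such that
\begin{equation}\label{E:rellich}
\D_\zeta\pi_j=\pi_j\D_\zeta=\lambda_j\pi_j,\qquad\pi_j\pi_l=0\quad(j\ne l),
\end{equation}
and $\D_\zeta$ is invertible on the kernel of $\sum\pi_j$. We allow $\pi_0=0$ and $r=0$. For imaginary $\zeta$, the $\lambda_j$ are real and the $\pi_j$ are orthogonal. By elliptic regularity, the $\pi_j$ are holomorphic as families of smoothing operators.

\begin{lemma}\label{L:flat}
For some $a>0$ there is an equivariant holomorphic family of even smoothing projections $P_\zeta$, $|\Re\zeta|<a$, with $\D_\zeta P_\zeta=P_\zeta\D_\zeta=0$, such that $\D_\zeta+P_\zeta$ is invertible outside a set $\Lambda\subset i\R$ which is finite modulo $2\pi i$. The associated periodic operator is $\tilde P$, and $P_\zeta$ has rank $k^\pm$ on $\Sm^\pm$.
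\end{lemma}

\begin{proof}
Near $\zeta_0$ put $P_\zeta=\pi_0$. Shrink the disc so that $\lambda_1,\dots,\lambda_r$ vanish only at $\zeta_0$. For $\zeta\ne\zeta_0$ the operator $\D_\zeta+P_\zeta$ is then invertible. If $\zeta$ is also imaginary, $P_\zeta$ is the orthogonal projection onto $\ker\D_\zeta$. By analytic continuation, the local definitions therefore agree and are even and equivariant. Compactness of $i\R/2\pi i\Z$ provides $a$. The last assertion holds because $\dim\ker\D_\zeta^\pm$ takes its minimal value outside a discrete set.
\end{proof}

The family $G_\zeta=(\D_\zeta+P_\zeta)^{-1}(1-P_\zeta)$ is odd, equivariant, and meromorphic with poles in $\Lambda$. It satisfies
\[
G_\zeta\D_\zeta=\D_\zeta G_\zeta=1-P_\zeta,\qquad G_\zeta P_\zeta=P_\zeta G_\zeta=0,
\]
and near $\zeta_0$ it differs from $\sum_{j\ge1}\pi_j/\lambda_j$ by a holomorphic family. We let $\tilde G$ be the periodic operator that it defines for weights in $(0,a)$. Put
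\[
d(\zeta_0)=\frac12\sum_{j\ge1}\rk\pi_j\cdot\operatorname{ord}_{\zeta_0}\lambda_j,\qquad h=\sum_{\zeta_0\in\Lambda/2\pi i\Z}d(\zeta_0).
\]

\subsection{Wannier functions}
The following construction is classical; compare \cite{Kohn,Nenciu}. Let $\ell^2_\delta$ be the space of sequences with $(e^{\delta n}b_n)\in\ell^2$.

\begin{lemma}\label{L:wannier}
There are sections $w^\pm_p$ of $\Sm^\pm$ on $\tx$, $1\le p\le k^\pm$, such that the map
\[
\tilde U^\pm:\ell^2(\Z)^{k^\pm}\to L^2(\tx;\Sm^\pm),\qquad(\tilde U^\pm b)(x)=\sum_{n,p}b_{n,p}\,w^\pm_p(x-n),
\]
is an isometry onto the $L^2$ kernel of $\tilde\D^\pm$. This map and its adjoint are bounded between $\ell^2_\delta$ and $L^2_{j,\delta}$ for all $j$ and all $|\delta|<a$.
\end{lemma}

\begin{proof}
Solve $\Phi'=[P'_\zeta,P_\zeta]\,\Phi$ with $\Phi(0)=1$ in the strip $|\Re\zeta|<a$. Then $\Phi(\zeta)$ is even, maps $\im P_0$ onto $\im P_\zeta$, and is unitary for imaginary $\zeta$. The family $e^{-2\pi if}\Phi(\zeta+2\pi i)$ solves the same equation. Hence it equals $\Phi(\zeta)H$, where $H$ is an even unitary operator preserving $\im P_0$.

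Choose an orthonormal basis $e_p$ of the part of $\im P_0$ in $\Sm^\pm$ with $He_p=e^{2\pi i\theta_p}e_p$, $\theta_p\in\R$. The holomorphic frame $\hat w_p(\zeta)=e^{-\theta_p\zeta}\Phi(\zeta)e_p$ is orthonormal for imaginary $\zeta$ and satisfies $\hat w_p(\zeta+2\pi i)=e^{2\pi if}\hat w_p(\zeta)$. Define $w^\pm_p$ by \eqref{E:fl}. The transform of $\tilde U^\pm b$ is $\sum b_{n,p}\,e^{n\zeta}\hat w_p(\zeta)$, and the lemma follows from Parseval's identity.
\end{proof}

Let $\N=\{0,1,\dots\}$ and $\ell^\pm_\delta=\ell^2_\delta(\N)^{k^\pm}$. Define
\[
U^\pm=\chi\,\tilde U^\pm:\ell^\pm_\delta\to L^2_{j,\delta}(\zp;\Sm^\pm),\qquad\beta^\pm=\sum_p\int_{\tx}f\,|w^\pm_p|^2.
\]
Adjoints will always refer to the unweighted inner products.

\section{Regularized trace}\label{S:trace}

\subsection{Definition of the trace}
Fix an open interval $J$ of weights. Call an operator \emph{smoothing} if it is bounded $L^2_{j,\delta}\to L^2_{j',\delta}$ for all $j,j'$ and all $\delta\in J$. Call an operator on $\zp$ \emph{negligible} if it is bounded $L^2_{j,\delta}\to L^2_{j',\delta'}$ for all $j,j'$ and all $\delta,\delta'\in J$. Write $A\equiv B$ if $A-B$ is negligible.

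On $\zp$, the inclusion $L^2_{j',\delta'}\to L^2_{j,\delta}$ is trace class when $j'>j+\dim X$ and $\delta'>\delta$. Indeed, a periodic partition of unity splits it into pieces whose trace norms decay geometrically. So a negligible operator is trace class on each $L^2_{j,\delta}$ with $\delta\in J$. Its kernel decays exponentially along the diagonal, and its trace is the integral over the diagonal.

If $\tilde A$ and $\tilde B$ are smoothing operators on $\tx$, and $E$ is an end-periodic differential operator, then
\begin{equation}\label{E:mult}
(\chi\tilde A\chi)(\chi\tilde B\chi)\equiv\chi\tilde A\tilde B\chi,\qquad E\chi\tilde A\chi\equiv\chi\tilde E\tilde A\chi,\qquad\chi\tilde A\chi E\equiv\chi\tilde A\tilde E\chi.
\end{equation}
The first relation holds because $1-\chi^2$ maps $L^2_{j,\delta}(\tx)$ to $L^2_{j,\delta'}(\tx)$ for $\delta'\ge\delta$. The other two hold because $[E,\chi]$ has compact support. All of this applies equally to sequences, viewed as sections over $\N\subset\Z$ with $f(n)=n$ and $\chi$ the indicator function of $\N$. In particular, for $J=(-a,a)$ and $U=U^\pm$,
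\begin{equation}\label{E:U}
U^*U\equiv1,\qquad UU^*\equiv\chi\tilde P\chi\ \text{ on }\Sm^\pm,\qquad\D U\equiv0,\qquad U^*\D\equiv0.
\end{equation}

Call $A$ \emph{admissible} if $A\equiv\chi\tilde A\chi$ for a periodic smoothing operator $\tilde A$. Suppose that $A$ acts from a bundle to itself, and let $\kappa$ and $\tilde\kappa$ be the pointwise traces of the kernels of $A$ and $\tilde A$ on the diagonal. By \eqref{E:fl}, the von Neumann trace of $\tilde A$ is
\[
\tau(\tilde A)=\int_{W_0}\tilde\kappa=\frac1{2\pi}\int_0^{2\pi}\Tr A_{\delta+is}\,ds,\qquad\delta\in J.
\]
Define
\[
\ftr A=\lim_{\ep\to0+}\left(\Tr\,(e^{-\ep f}A)-\frac{\tau(\tilde A)}{1-e^{-\ep}}\right).
\]
Since $\int_{X_+}e^{-\ep f}\tilde\kappa=(1-e^{-\ep})^{-1}\int_{W_0}e^{-\ep f}\tilde\kappa$, the limit exists whenever $\kappa-\tilde\kappa$ is integrable on $X_+$, and
\begin{equation}\label{E:ftr}
\ftr A=\int_Z\kappa+\int_{X_+}(\kappa-\tilde\kappa)-\int_{W_0}f\,\tilde\kappa.
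\end{equation}
The first two terms form the regularized trace of \cite{MRS}. On negligible operators, $\ftr$ is the ordinary trace.

\begin{lemma}\label{L:center}
For $U=U^\pm$ we have $\ftr(UU^*)+\Tr(1-U^*U)=-\beta^\pm$.
\end{lemma}

\begin{proof}
The trace of $e^{-\ep f}UU^*$ equals
\[
\frac1{1-e^{-\ep}}\sum_p\int_{\tx}e^{-\ep f}|w^\pm_p|^2\;-\sum_{n\ge0,\,p}\;\int_{\tx}e^{-\ep f}(1-\chi^2)\,|w^\pm_p(x-n)|^2\,dx.
\]
The sections $w^\pm_p$ decay exponentially. Hence the first sum is $k^\pm-\ep\beta^\pm+O(\ep^2)$, and the second tends to $\Tr(1-U^*U)$.
\end{proof}

\subsection{A commutator trace formula}

\begin{lemma}\label{L:comm}
If $R$ is an admissible operator from $\Sm^\mp$ to $\Sm^\pm$, then
\[
\ftr(\D^\pm R)-\ftr(R\,\D^\pm)=\tau(c\tilde R).
\]
\end{lemma}

\begin{proof}
The operator $e^{-\ep f}R$ is trace class between any two Sobolev spaces of a given weight in $J$. Therefore
\[
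\Tr(e^{-\ep f}\D^\pm R)-\Tr(e^{-\ep f}R\,\D^\pm)=\Tr\left(e^{-\ep f}(\D^\pm-e^{\ep f}\D^\pm e^{-\ep f})R\right).
\]
The inner parenthesis is a polynomial in $\ep$ with end-periodic coefficients, and its lowest term is $\ep[\D^\pm,f]$. For any admissible $A$ we have $\ep\Tr(e^{-\ep f}A)\to\tau(\tilde A)$. So the right hand side tends to $\tau(c\tilde R)$. In particular the divergent terms on the left cancel, and the formula follows.
\end{proof}

\section{The periodic $\eta$--invariant}\label{S:eta}

Eigenvalues of $\D_{is}$ which reach zero could make \eqref{E:eta} diverge at $t=\infty$. The second identity below supplies the extra factor of $\lambda_j$ that prevents this.

\begin{lemma}\label{L:cancel}
In the notation of \eqref{E:rellich}, for $j\ge1$,
\[
\Tr(c_\zeta\pi_j)=-\lambda_j'\,\rk\pi_j,\qquad\Str(c_\zeta\pi_j)=-2\lambda_j\Tr(\pi_j\Gamma\pi_j').
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{E:rellich} gives $c_\zeta\pi_j=(\D_\zeta-\lambda_j)\pi_j'-\lambda_j'\pi_j$. Multiply on the left by $\pi_j$ and take the trace to obtain the first identity. Since $\D_\zeta$ is odd, $\pi_j\Gamma\D_\zeta=-\lambda_j\pi_j\Gamma$. This forces $\lambda_j\pi_j\Gamma\pi_j=0$, and so $\pi_j\Gamma\pi_j=0$. Multiplying on the left by $\pi_j\Gamma$ instead now gives the second identity.
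\end{proof}

The heat operator is admissible by Proposition \ref{P:heat}. Put $S(t)=\fstr e^{-t\D^2}$, where $\fstr A=\ftr(\Gamma A)$. This is a real number.

\begin{proposition}\label{P:witten}
The invariant $\eta(X)$ is well defined, the limit $S(\infty)$ exists, and
\begin{equation}\label{E:witten}
S(\infty)=\int_Z\ii-\int_{W_0}f\,\ii-\frac12\,\eta(X).
\end{equation}
Moreover,
\begin{equation}\label{E:tail}
S(1)-S(\infty)=\frac1{4\pi}\int_0^{2\pi}\Str\left(c_{is}\,e^{-\D_{is}^2}\,G_{is}\right)ds.
\end{equation}
\end{proposition}

\begin{proof}
Let $e^\pm(t)=\tau(c\,\tilde\D^\pm e^{-t\tilde\D^\mp\tilde\D^\pm})$, so that \eqref{E:eta} reads $\eta(X)=2\int_0^\infty e^+(t)\,dt$. Apply Lemma \ref{L:comm} to each chiral part of $R=\int_{t_1}^{t_2}\D e^{-t\D^2}dt$. This gives
\[
S(t_1)-S(t_2)=\int_{t_1}^{t_2}e^+(t)\,dt=-\int_{t_1}^{t_2}e^-(t)\,dt.
\]
Consequently $e^+=-e^-$, and
\[
e^+(t)=\frac1{4\pi}\int_0^{2\pi}\Str\left(c_{is}\D_{is}e^{-t\D_{is}^2}\right)ds.
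\]
For $is$ near a given $\zeta_0$ and $t\ge1$, Lemma \ref{L:cancel} bounds the absolute value of this integrand by
\[
C\sum_{j\ge1}\lambda_j^2\,e^{-t\lambda_j^2}+Ce^{-\mu t},\qquad\mu>0,
\]
where the last term accounts for the rest of the spectrum. The integral of this bound over $t\ge1$ is bounded uniformly in $s$. So the double integral over $[1,\infty)\times[0,2\pi]$ converges absolutely, and $S(\infty)$ exists. Integrating first in $t$ gives \eqref{E:tail}.

Finally, $\int_t^\infty e^+=S(t)-S(\infty)$. By Proposition \ref{P:heat}, this has an expansion in powers of $t$ as $t\to0$, and it has a limit if $\D$ is a Dirac operator. Its constant term yields \eqref{E:witten}.
\end{proof}

\section{A Fredholm index theorem}\label{S:fred}

\begin{theorem}\label{T:fred}
For any end-periodic elliptic differential operator and any $0<\delta<a$, the operator
\[
\mathbb D=\begin{pmatrix}\D^+&U^-\\ (U^+)^*&0\end{pmatrix}:\;L^2_{m,\delta}(\zp;\Sm^+)\oplus\ell^-_\delta\longrightarrow L^2_\delta(\zp;\Sm^-)\oplus\ell^+_\delta
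\]
is Fredholm, and
\[
\ind\mathbb D=\int_Z\ii-\int_{W_0}f\,\ii-\frac{h+\eta(X)}2+\beta^+-\beta^-.
\]
\end{theorem}

\begin{proof}
We work with $J=(0,a)$. Define operators from $\Sm^-$ to $\Sm^+$ by
\[
Q_0=\D^-\int_0^1e^{-t\D^+\D^-}dt,\qquad R=\chi\,e^{-\tilde\D^2}\tilde G\,\chi,\qquad Q=Q_0+R.
\]
Since $\D^+Q_0=1-e^{-\D^+\D^-}$, the elliptic estimate shows that $Q$ is bounded from $L^2_\delta$ to $L^2_{m,\delta}$. We have
\[
1-Q\D^+=e^{-\D^-\D^+}-R\,\D^+,\qquad1-\D^+Q=e^{-\D^+\D^-}-\D^+R.
\]
By \eqref{E:mult}, both operators are admissible, with periodic part the appropriate chiral component of $e^{-\tilde\D^2}-e^{-\tilde\D^2}(1-\tilde P)=\tilde P$. So \eqref{E:U} gives
\[
1-Q\D^+\equiv U^+(U^+)^*,\qquad1-\D^+Q\equiv U^-(U^-)^*.
\]
We also have $QU^-\equiv0$ and $(U^+)^*Q\equiv0$. For the term $Q_0$ this follows from \eqref{E:U}, because $\D$ commutes with the heat operator. For the term $R$ it follows from $\tilde G\tilde P=\tilde P\tilde G=0$. Therefore
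\[
\mathbb Q=\begin{pmatrix}Q&U^+\\ (U^-)^*&0\end{pmatrix}
\]
inverts $\mathbb D$ modulo trace class operators, and $\mathbb D$ is Fredholm.

Calder\'on's formula \cite[Proposition 19.1.14]{Hormander} states that $\ind\mathbb D=\Tr(1-\mathbb{QD})-\Tr(1-\mathbb{DQ})$. Expand the diagonal entries using the linearity of $\ftr$, and apply Lemmas \ref{L:center} and \ref{L:comm}:
\begin{equation}\label{E:calderon}
\begin{aligned}
\ind\mathbb D&=\ftr(1-Q\D^+)-\ftr(1-\D^+Q)+\beta^+-\beta^-\\
&=S(1)+\tau(c\tilde R)+\beta^+-\beta^-.
\end{aligned}
\end{equation}
In particular, $\tau(c\tilde R)$ is real.

The functions $F_0(\zeta)=\Tr(c_\zeta e^{-\D_\zeta^2}G_\zeta)$ and $F_1(\zeta)=\Str(c_\zeta e^{-\D_\zeta^2}G_\zeta)$ are meromorphic and $2\pi i$--periodic. Since $c\tilde R$ acts on $\Sm^-$,
\[
\tau(c\tilde R)=\frac1{4\pi}\int_0^{2\pi}(F_0-F_1)(\delta+is)\,ds.
\]
Recall that $G_\zeta-\sum_{j\ge1}\pi_j/\lambda_j$ is holomorphic near $\zeta_0\in\Lambda$. By Lemma \ref{L:cancel}, $F_1$ has no poles. We may thus move its contour to the imaginary axis, where by \eqref{E:tail} it contributes $S(\infty)-S(1)$.

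By the same lemma, $F_0$ differs near $\zeta_0$ by a holomorphic function from $-\sum_{j\ge1}\rk\pi_j\,e^{-\lambda_j^2}\lambda_j'/\lambda_j$. So its poles are simple, with residues $-2d(\zeta_0)$. Letting $\delta\to0+$ gives
\[
\frac1{4\pi}\int_0^{2\pi}F_0(\delta+is)\,ds=-\frac h2+\frac1{4\pi}\;\mathrm{p.v.}\!\int_{\R/2\pi\Z}F_0(is)\,ds.
\]
The values $F_0(is)$ are purely imaginary, because $c_{is}$ is skew-adjoint and $e^{-\D^2_{is}}G_{is}$ is self-adjoint. Taking real parts, we find $\tau(c\tilde R)=S(\infty)-S(1)-h/2$. Now \eqref{E:calderon} becomes
\begin{equation}\label{E:indD}
\ind\mathbb D=S(\infty)-h/2+\beta^+-\beta^-,
\end{equation}
and the theorem follows from \eqref{E:witten}.
\end{proof}

\begin{remark}
If $k^+=k^-=0$, then $\mathbb D=\D^+$, and $d(\zeta_0)$ is the algebraic multiplicity of $\zeta_0$ for the family $\D^+_\zeta$. For Dirac operators, Theorem \ref{T:fred} then recovers \cite[Theorem C]{MRS}, with the convergent integral \eqref{E:eta} in place of the regularization by shifted contours used there.
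\end{remark}

\section{The $L^2$ index theorem}\label{S:proof}

Fix $0<\delta<a$. In the first two subsections we work with one chirality and drop the superscript $\pm$ from $\Hh$, $P$, $U$, $\ell$, $k$, $\beta$, and $h_\infty$.

\subsection{Asymptotics of solutions}
For a discrete spectral set, expansions of the following kind appear in \cite{MRS11}.

\begin{lemma}\label{L:asymp}
There is a finite dimensional space $\mathcal F$ of polynomially growing sections on $\tx$ such that every $u\in\ker_{-\delta}\D$ satisfies
\begin{equation}\label{E:asymp}
\chi u=\tilde P\chi u+u_\infty+\tilde G\,[\D,\chi]u,\qquad u_\infty\in\mathcal F.
\end{equation}
If $u\in L^2$, then $u_\infty=0$.
\end{lemma}

\begin{proof}
The section $g=\tilde\D\chi u=[\D,\chi]u$ is smooth and compactly supported, so $\hat g_\zeta$ is entire. On the line $\Re\zeta=-\delta$, the transform of $(1-\tilde P)\chi u$ is $G_\zeta\hat g_\zeta$. Move the contour in \eqref{E:fl} to $\Re\zeta=\delta$. This produces $\tilde Gg$ and a sum of residues $u_\infty$.

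The principal parts of $G_\zeta$ have finite rank smoothing coefficients. Hence $u_\infty$ lies in a fixed finite dimensional space of sums of terms $e^{-\zeta_0f}f^l\varphi$, with $\zeta_0\in\Lambda$ and $\varphi$ smooth and periodic. If $u\in L^2$, then $u_\infty$ is square integrable on $X_+$. But for each $x$, the sequence $u_\infty(x+n)$ is a sum of polynomials in $n$ times $n$th powers of unit complex numbers. Such a sequence is square summable only if it vanishes.
\end{proof}

\begin{lemma}\label{L:reg}
\textup{(1)} The extended solutions are exactly the $u\in\ker_{-\delta}\D$ with $U^*u\in\ell_0$, and $h_\infty$ is finite.

\textup{(2)} We have $\ker_\delta\D=\{u\in\Hh:\,U^*u\in\ell_\delta\}$.

\textup{(3)} The operator $(1-UU^*)P$ is trace class on $L^2$.
\end{lemma}

\begin{proof}
Let $u\in\ker_{-\delta}\D$. The sequence $\tilde U^*\chi u$ lies in $\ell^2_{-\delta}(\Z)^k$, so it decays exponentially as $n\to-\infty$. For $n\ge0$ it equals $U^*u$. Thus, for $0\le\delta'<a$, we have $\tilde P\chi u\in L^2_{\delta'}$ if and only if $U^*u\in\ell_{\delta'}$. The last term of \eqref{E:asymp} lies in $L^2_\delta$. Parts (1) and (2) can now be read off from \eqref{E:asymp}; in particular, an extended solution is in $L^2$ exactly when $u_\infty=0$.

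Multiplying \eqref{E:asymp} by $\chi$ gives
\[
(1-\chi\tilde P\chi)P=(1-\chi^2)P+\chi\tilde G[\D,\chi]P.
\]
The right hand side maps $L^2$ boundedly to every $L^2_{j,\delta}$, so it is trace class. Part (3) follows from \eqref{E:U}.
\end{proof}

\subsection{The regularized dimension}
Let $\rho:\Hh\to\ell_0$ be the restriction of $U^*$. The next result is a variant of the trace formula for the index of a pair of projections \cite{ASS}.

\begin{proposition}\label{P:dim}
The map $\rho$ has closed range and finite dimensional kernel. The limit \eqref{E:dim} exists, and
\[
\fdim\Hh=\ind\rho-\beta\;\in\;[-\infty,\infty).
\]
If $\rho$ is Fredholm, then $P-\chi\tilde P\chi$ is trace class.
\end{proposition}

\begin{proof}
The operator $1-\rho^*\rho=P(1-UU^*)P$ on $\Hh$ is trace class by Lemma \ref{L:reg}(3). This proves the first assertion. With $P^\perp=1-P$, write
\[
P-UU^*=T-P^\perp UU^*P^\perp,
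\]
where
\[
T=P(1-UU^*)P-P^\perp UU^*P-PUU^*P^\perp.
\]
By the same lemma $T$ is trace class, and $\Tr T=\Tr(1-\rho^*\rho)$. The operator $P^\perp UU^*P^\perp$ is non-negative, and $f$ is bounded below on $\zp$. By monotone convergence,
\[
\Tr(e^{-\ep f}P^\perp UU^*P^\perp)\longrightarrow\Tr(U^*P^\perp U)\in[0,\infty].
\]
Now $U^*P^\perp U=(1-\rho\rho^*)-(1-U^*U)$. By polar decomposition, $1-\rho\rho^*$ is the sum of the projection onto $(\im\rho)^\perp$ and a trace class operator with trace $\Tr(1-\rho^*\rho)-\dim\ker\rho$. Combining these facts,
\[
\lim_{\ep\to0+}\Tr\left(e^{-\ep f}(P-UU^*)\right)=\ind\rho+\Tr(1-U^*U).
\]
Lemma \ref{L:center} converts this into the stated formula. If $\rho$ is Fredholm, then $P^\perp UU^*P^\perp$ has finite trace, and the last assertion follows from \eqref{E:U}.
\end{proof}

\subsection{Duality}

\begin{proposition}\label{P:dual}
The following conditions are equivalent:
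\begin{enumerate}
\item[(i)] $\D^+:L^2_{m,\delta}\to L^2_\delta$ has closed range;
\item[(ii)] $\rho^+$ is Fredholm;
\item[(iii)] $\rho^-$ is Fredholm.
\end{enumerate}
When they hold, $\ind\mathbb D=\ind\rho^+-\ind\rho^--h^-_\infty$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $\varphi:A\to B$ be a bounded operator with closed range and finite dimensional kernel, and let $B'\subset B$ be a dense subspace. Then the restriction $\varphi^{-1}(B')\to B'$ has the same index as $\varphi$, finite or not. Indeed, it has the same kernel, and its cokernel is a dense subspace of $\coker\varphi$. By Lemma \ref{L:reg}(2), it follows that
\[
\rho_\delta=(U^+)^*:\ker_\delta\D^+\to\ell^+_\delta
\]
has the same index as $\rho^+$.

Assume (i). The operator $\D^+U^+:\ell^+_\delta\to L^2_\delta$ is compact by \eqref{E:U}. So it equals $\D^+K$ for a compact operator $K:\ell^+_\delta\to L^2_{m,\delta}$. Then $U^+-K$ takes values in $\ker_\delta\D^+$, and $\rho_\delta(U^+-K)$ is the identity plus a compact operator. Hence $\rho_\delta$ has finite dimensional cokernel, which proves (ii).

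Assume (ii). Let $\sigma:\ell^-_\delta\to L^2_\delta/\im\D^+$ be the map induced by $U^-$; no closure is taken here. There is an exact sequence of vector spaces
\[
0\to\ker\rho_\delta\to\ker\mathbb D\to\ker\sigma\to\coker\rho_\delta\to\coker\mathbb D\to\coker\sigma\to0.
\]
The middle map sends $b$ to the class of $(U^+)^*u$, where $\D^+u+U^-b=0$. The other maps are induced by the inclusions and projections of the direct sums. Since $\mathbb D$ is Fredholm, $\sigma$ has finite dimensional kernel and cokernel, and
\[
\ind\mathbb D=\ind\rho^++\ind\sigma.
\]
Choose closed complements $A_1$ to $\ker_\delta\D^+$ and $A_2$ to $\ker\sigma$, and a finite dimensional complement $A_3$ to $\im\D^++\im U^-$. The map $(u,b,v)\mapsto\D^+u+U^-b+v$ is a continuous bijection $A_1\oplus A_2\oplus A_3\to L^2_\delta$. It is therefore a homeomorphism, which proves (i).

Thus $\sigma$ is a Fredholm operator between Hilbert spaces. Under the unweighted pairings, its adjoint is $(U^-)^*:\ker_{-\delta}\D^-\to\ell^-_{-\delta}$. By the observation and Lemma \ref{L:reg}(1), the map $(U^-)^*$ from the extended solutions to $\ell^-_0$ has index $-\ind\sigma$. Restricting it to $\Hh^-$ lowers the index by $h^-_\infty$. This proves (iii) and the formula.

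Finally, (iii) implies (ii) by the same argument with $\D^+$ and $\D^-$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The assertions about the existence of the terms are contained in Proposition \ref{P:witten}, Lemma \ref{L:reg}, and Proposition \ref{P:dim}. If the conditions of Proposition \ref{P:dual} fail, then both regularized dimensions equal $-\infty$, and \eqref{E:main} holds. Otherwise both are finite, and \eqref{E:indD} gives
\[
\fdim\Hh^+-\fdim\Hh^--h^-_\infty=S(\infty)-h/2.
\]
Exchanging $\D^+$ and $\D^-$ changes the sign of $S(\infty)$ and preserves $h$. Hence
\[
\fdim\Hh^--\fdim\Hh^+-h^+_\infty=-S(\infty)-h/2.
\]
By \eqref{E:witten}, half the difference of these equations is \eqref{E:main}. Their sum shows, incidentally, that $h=h^+_\infty+h^-_\infty$ in this case.

If $k^+k^-=0$, then one of the maps $\rho^\pm$ has zero target. That map is Fredholm by Proposition \ref{P:dim}, so the conditions of Proposition \ref{P:dual} hold.
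\end{proof}

\section{The signature operator}\label{S:sign}

Let $\dim\zp=4\nu$, and let $\D=d+d^*$ with the signature grading, so that $\ii=L$. The operator $\Gamma$ takes degree $p$ to degree $4\nu-p$, and it equals the Hodge star in degree $2\nu$. Write $P=P^++P^-$. By completeness,
\[
L^2=\im P\,\oplus\,\overline{dC_0^\infty}\,\oplus\,\overline{d^*C_0^\infty},
\]
and $\Gamma$ exchanges the last two summands.

We will use one standard fact from Hodge theory on the compact collar $N$. Its cohomology is finite dimensional, and every smooth exact form $\alpha$ on $N$ has a smooth primitive $\gamma$ with
\begin{equation}\label{E:primitive}
\|\gamma\|_{L^2(N)}\le C\,\|\alpha\|_{L^2(N)}.
\end{equation}

\begin{lemma}\label{L:signfred}
For the signature operator, $\rho^+$ is Fredholm.
\end{lemma}

\begin{proof}
Let $b\in\ell^+_0$ be supported in $n\ge n_0$, and put $u=\tilde U^+b$. This is an $L^2$ harmonic form on $\tx$, hence it is closed. Since $\tilde U^+$ is bounded at the weight $-\delta$, the norm of $u$ on $\bigcup_{n\le0}W_n$ is at most $Ce^{-\delta n_0}\|b\|$.

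After imposing finitely many linear conditions on $b$, we may assume that $u|_N=d\gamma$ with $\gamma$ as in \eqref{E:primitive}. Then $\chi u+d\chi\wedge\gamma$ is a closed $L^2$ form on $\zp$. So the component of $U^+b=\chi u$ in $\overline{d^*C_0^\infty}$ has norm at most $Ce^{-\delta n_0}\|b\|$. The same holds for its component in $\overline{dC_0^\infty}$, because $\Gamma\chi u=\chi u$. For large $n_0$ we conclude that $\|PU^+b\|\ge\|b\|/2$. Thus $(\rho^+)^*=PU^+$ is injective on a subspace of finite codimension, and $\coker\rho^+$ is finite dimensional.
\end{proof}

For $n\ge0$, let $N_n\subset W_n$ be the translate of $N$. Let $\phi_n(x)=1-\chi(x-n)$ on $X_+$, extended by $1$ over $Z$.

\begin{lemma}\label{L:exact}
There is a constant $C$ such that, for all $n$ and all smooth exact $2\nu$--forms $\alpha$ on $\zp$,
\[
\Bigl|\int\phi_n\,\alpha\wedge\bar\alpha\,\Bigr|\le C\,\|\alpha\|^2_{L^2(N_n)}.
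\]
\end{lemma}

\begin{proof}
If $\alpha=d\gamma_0$, the integral equals $-\int d\phi_n\wedge\gamma_0\wedge\bar\alpha$. Since $\bar\alpha$ is exact, Stokes' theorem shows that this is unchanged when a closed form on $N_n$ is added to $\gamma_0$. So we may replace $\gamma_0$ by the primitive from \eqref{E:primitive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sign}]
The regularized dimensions are finite by Lemma \ref{L:signfred} and Propositions \ref{P:dim} and \ref{P:dual}. Put $A_t=e^{-t\D^2}-P\ge0$. In view of \eqref{E:witten}, formula \eqref{E:sign} will follow once we show that $\fstr A_t\to0$ as $t\to\infty$.

Let $\mu_t$ and $\kappa_t$ be the pointwise trace and supertrace of $A_t$ on the diagonal. Let $\tilde\mu_t$ and $\tilde\kappa_t$ be those of $e^{-t\tilde\D^2}-\tilde P$. By the last assertion of Proposition \ref{P:dim}, the differences $\mu_t-\tilde\mu_t$ and $\kappa_t-\tilde\kappa_t$ are integrable on $X_+$. Also $|\tilde\kappa_t|\le\tilde\mu_t$, and monotone convergence gives
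\[
\int_{W_0}\tilde\mu_t=\frac1{2\pi}\int_0^{2\pi}\Tr\left(e^{-t\D_{is}^2}-P_{is}\right)ds\longrightarrow0.
\]

Choose an orthonormal basis $e_l$ of $\ker P$ consisting of homogeneous forms, each lying in $\overline{dC_0^\infty}$ or in $\overline{d^*C_0^\infty}$. The form $\alpha_l=e^{-t\D^2/2}e_l$ has the same degree as $e_l$ and lies in the same summand. We claim that
\[
|\langle\phi_n\Gamma\alpha_l,\alpha_l\rangle|\le C\,\|\alpha_l\|^2_{L^2(N_n)}.
\]
The left hand side vanishes outside the middle degree. In the middle degree, the claim is Lemma \ref{L:exact}, extended by continuity and applied to $\alpha_l$ or to $\Gamma\alpha_l$. Summing over $l$ gives
\[
\Bigl|\int\phi_n\kappa_t\Bigr|\le C\int_{N_n}\mu_t.
\]
As $n\to\infty$, the right hand side tends to $C\int_N\tilde\mu_t$, while
\[
\int\phi_n\kappa_t=\int_Z\kappa_t+\int_{X_+}(\kappa_t-\tilde\kappa_t)+\int_{W_0}(n+1-\chi)\,\tilde\kappa_t+o(1).
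\]
It follows that $\int_{W_0}\tilde\kappa_t=0$. Comparing with \eqref{E:ftr}, we obtain $|\fstr A_t|\le C'\int_{W_0}\tilde\mu_t$ with $C'$ independent of $t$. This proves \eqref{E:sign}.

Now suppose that $H_{2\nu}(\tx;\R)$ is finite dimensional. By the Mayer--Vietoris sequence and Poincar\'e duality, so is $H^{2\nu}_c(\zp;\R)$. Let $\mathcal K$ be the space of real $L^2$ harmonic $2\nu$--forms, with the non-degenerate form $B(\alpha,\alpha')=\int\alpha\wedge\alpha'$. Harmonic projection defines a map $H^{2\nu}_c(\zp;\R)\to\mathcal K$ which preserves this form. Call its image $\mathcal K_c$, and let $\mathcal K_0$ be the $B$--orthogonal complement of $\mathcal K_c$.

By Poincar\'e duality, every $\alpha\in\mathcal K_0$ is exact. Letting $n\to\infty$ in Lemma \ref{L:exact} shows that $\mathcal K_0$ is isotropic. It is therefore contained in its own $B$--orthogonal complement, which is $\mathcal K_c$. Since $\mathcal K_0$ has finite codimension, $\mathcal K$ is finite dimensional. Its signature equals that of $\mathcal K_c$, and hence that of $H^{2\nu}_c(\zp;\R)$. Only the middle degree contributes to $\Tr(e^{-\ep f}\Gamma P)$, so this signature is the left hand side of \eqref{E:sign}.

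For all large $n$, every class in $H^{2\nu}_c(\zp;\R)$ has a representative supported in the interior of $Z\cup W_0\cup\dots\cup W_n$. By Novikov additivity, the signature in question equals $\sign Z+(n+1)\sign W_0$ for all large $n$. It must therefore equal $\sign Z$.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Perturbations with non-closed range}

\begin{proof}[Proof of Theorem \ref{T:sharp}\textup{(1)}]
Let $\mathcal V$ be the Fr\'echet space of smooth bundle maps $\Sm^+\to\Sm^-$ supported in a closed ball inside the given one. Suppose, to the contrary, that $\D^++V:L^2_{1,\delta}\to L^2_\delta$ has closed range for every $V\in\mathcal V$. Taking $V=0$, we see from Proposition \ref{P:dual} and its proof that $K=\ker_\delta\D^+$ and $K'=\ker_{-\delta}\D^-$ are infinite dimensional.

Let $A$ be the Moore--Penrose inverse of $\D^+$, and $\pi$ the projection to its cokernel. When $\sup|V|$ is small, block elimination reduces $\D^++V$ to the direct sum of an isomorphism and the operator
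\[
E(V)=\pi V(1+AV)^{-1}|_K.
\]
This operator is compact and has closed range, so it has finite rank. By Baire's theorem, its rank is at most some $r$ on a non-empty open set. The minors of $E(V)$ depend holomorphically on $V$, so the same bound holds whenever $\sup|V|$ is small. Differentiating at zero, we find that $\pi V|_K$ has rank at most $r$ for every $V\in\mathcal V$.

By unique continuation \cite[Chapter 8]{BW}, a non-zero element of $K$ or $K'$ is non-zero on a dense open set. So we can choose inductively $u_l\in K$, $v_l\in K'$, and interior points $x_l$ of the ball, $0\le l\le r$, such that $u_l$ and $v_l$ vanish at $x_0,\dots,x_{l-1}$ and are both non-zero at $x_l$. Let $V$ approximate the sum of the rank one maps $\langle\,\cdot\,,u_l(x_l)\rangle\,v_l(x_l)$, each concentrated at $x_l$. The matrix $\left(\int\langle Vu_i,v_j\rangle\right)$ then approximates a product of two invertible triangular matrices of size $r+1$. This contradicts the bound on the rank.
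\end{proof}

\subsection{A line bundle with a constant magnetic field}
Let $\zp=\C$ with a rotationally symmetric conformal metric equal to $|dz|^2/|z|^2$ for $|z|\ge3/4$, and put $f=\ln|z|$ in that region. Let $Z$ be the unit disc and $X$ the torus $\C^*/(z\sim ez)$. For a holomorphic Hermitian bundle $E$, the operator $\D^+=\sqrt2\,\bar\p_E$ is a chiral Dirac operator with
\[
\ii=c_1(E)+\tfrac12\rk E\cdot c_1(T\zp).
\]

For $\alpha\in\R$, let $\mathcal L_\alpha$ be the trivial holomorphic line bundle with a rotationally symmetric metric such that $|1|^2=e^{-(f+\alpha)^2}$ for $|z|\ge3/4$. The isometry $u(z)\mapsto e^{\alpha-1/2}z\,u(z/e)$ makes it end-periodic. The resulting bundle on $X$ has degree one, so $(k^+,k^-)=(1,0)$. For the dual bundle, $(k^+,k^-)=(0,1)$. By Stokes' theorem, $\int_Zc_1(\mathcal L_\alpha)=\alpha$.

For $\mathcal L_\alpha$, every term of \eqref{E:main} can be computed directly. We have $\Hh^-=0$, and $\Hh^+$ has the orthogonal basis $z^n$, $n\ge0$. On the end, the pointwise square norm of $z^n$ is a Gaussian in $f$ centered at $n-\alpha$. Hence
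\[
\fdim\Hh^+=\lim_{\ep\to0+}\frac{e^{\ep\alpha+\ep^2/4}-1}{1-e^{-\ep}}=\alpha.
\]
On the other side, $\int_Z\ii=\alpha+\frac12$ and $\int_{W_0}f\,\ii=\frac12$. On each angular Fourier mode, $\tilde\D^+$ is the lowering operator of a harmonic oscillator. So $\eta(X)$, $h$, and $h^\pm_\infty$ all vanish, in agreement with Theorem \ref{T:main}.

\subsection{Operators without solutions}

\begin{proof}[Proof of Theorem \ref{T:sharp}\textup{(2)}]
Keep the same surface. For $q\in\Z$, consider the Hermitian bundle $E=E_1\oplus E_2$ with
\[
E_1=\mathcal L_q\oplus\mathcal L_0^{\oplus(k^+-1)},\qquad E_2=(\mathcal L_0^*)^{\oplus k^-}.
\]
Choose disjoint closed intervals $J_{ij}\subset[-\frac14,\frac14]$ of positive length, for $1\le i\le k^+$ and $1\le j\le k^-$. Let $\psi$ be a smooth radial function on $\C$, supported in $|z|\le\frac14$, with Euclidean integral one. Put $V_{ij}(z)=\int_{J_{ij}}\psi(z-x)\,dx$. By the mean value property,
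\[
\int_\C V_{ij}\,g\;dx\,dy=\int_{J_{ij}}g(x)\,dx
\]
for every entire function $g$. Give $E$ the holomorphic structure whose holomorphic sections $(u,v)$ are the solutions of
\[
\p_{\bar z}u_i=0,\qquad\p_{\bar z}v_j+\sum_iV_{ij}u_i=0.
\]
Let $\D_{(q)}$ be the Dirac operator of the Chern connection.

The functions $V_{ij}$ vanish on the end, so $k^\pm$ have the prescribed values. Multiplication by $e^{q^2/2}z^q$ identifies $\mathcal L_0$ with $\mathcal L_q$ as periodic Hermitian bundles on the end. So the ends are all isomorphic. The $V_{ij}$ do not affect $\det E$, whence $\int_Z\ii=q+(k^++k^-)/2$.

Let $(u,v)\in L^2_\delta$ be a holomorphic section. Each $v_j$ is holomorphic for $|z|>\frac12$, and it is square integrable on the end against the weight $e^{f^2+2\delta f}$. All its Laurent coefficients must then vanish, so $v_j$ has compact support. Integrating the equation for $v_j$ against a polynomial $g$ gives
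\[
\sum_i\int_{J_{ij}}u_i(x)\,g(x)\,dx=0.
\]
By the Weierstrass approximation theorem, $u_i$ vanishes on $J_{ij}$, and hence everywhere. Then $v_j$ is entire and compactly supported, so it vanishes too.

The solutions of $\D^-$ correspond, under a conjugate linear isometry, to holomorphic one-forms $(u',v')\,dz$ with values in $E^*$. These satisfy $\p_{\bar z}v'_j=0$ and $\p_{\bar z}u'_i=\sum_jV_{ij}v'_j$. Now it is $E_1^*$ that has the growing metric, and the same argument applies with the two summands exchanged.
\end{proof}

\section{Heat kernel estimates}\label{S:heat}

Only bounded time intervals are needed, and the arguments are standard. The following lemma holds on both $\zp$ and $\tx$.

\begin{lemma}\label{L:heat}
The operators $e^{-t\D^2}$ form a strongly continuous semigroup on each $L^2_{j,\delta}$. For $\psi\in C_0^\infty$, integers $l,r\ge0$, and $0<t\le T$,
\begin{equation}\label{E:heat}
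\bigl\|\ad_\psi^{\,l}\,e^{-t\D^2}\bigr\|_{L^2_{j,\delta}\to L^2_{j+r,\delta}}\le C\,t^{(l-r)/2m},
\end{equation}
where $\ad_\psi A=[\psi,A]$.
\end{lemma}

\begin{proof}
First let $l=0$. For $\delta=0$ the assertions follow from the spectral theorem, since $(1+\D^2)^{j/2m}$ defines the norm of $L^2_j$. If $g$ is a function whose derivatives of all positive orders are bounded, then $e^g\D^2e^{-g}-\D^2$ has bounded coefficients and order at most $2m-1$. The singularity $t^{-(2m-1)/2m}$ is integrable, so the Duhamel series for this perturbation converges. It gives \eqref{E:heat} for $r=0,1$, and the semigroup property gives it for all $r$. The constants depend only on the derivatives of $g$. For bounded $g$ the perturbed semigroup is $e^ge^{-t\D^2}e^{-g}$, and approximating $\delta f$ by such functions gives the result for all $\delta$.

For $l\ge1$, the operator $H_l(t)=\ad^{\,l}_\psi e^{-t\D^2}$ satisfies
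\[
H_l(t)=-\sum_{p\ge1}\binom lp\int_0^te^{-(t-u)\D^2}\,\ad_\psi^{\,p}(\D^2)\,H_{l-p}(u)\,du.
\]
Here $\ad_\psi^{\,p}(\D^2)$ has order at most $2m-p$, and it vanishes for $p>2m$. Split the integral at $u=t/2$. In each half, let the factor whose time is at least $t/2$ gain $r+2m-p$ derivatives. Then \eqref{E:heat} follows by induction on $l$.
\end{proof}

Suppose that $\psi_0$ and $\psi_1$ are bounded together with their derivatives, and that some $\psi\in C_0^\infty$ equals $1$ on the support of one of them and $0$ on the support of the other. Then $\psi_0e^{-t\D^2}\psi_1=\pm\psi_0H_l(t)\psi_1$ for every $l$. Hence
\begin{equation}\label{E:local}
\|\psi_0\,e^{-t\D^2}\psi_1\|_{L^2_{j,\delta}\to L^2_{j',\delta}}=O(t^\infty)\qquad\text{for all }j,j',\delta.
\end{equation}

\begin{proposition}\label{P:heat}
We have $e^{-t\D^2}\equiv\chi e^{-t\tilde\D^2}\chi$ for $J=\R$, with bounds locally uniform in $t>0$. As $t\to0$, the function $\fstr e^{-t\D^2}$ has an asymptotic expansion in integer powers of $t^{1/2m}$ with constant term $\int_Z\ii-\int_{W_0}f\,\ii$. For a Dirac operator, no negative powers occur.
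\end{proposition}

\begin{proof}
Duhamel's formula gives
\begin{equation}\label{E:duhamel}
\chi e^{-t\tilde\D^2}-e^{-t\D^2}\chi=\int_0^te^{-(t-u)\D^2}\,[\D^2,\chi]\,e^{-u\tilde\D^2}\,du.
\end{equation}
The commutator has compact support, so it maps any weight to any other. One of the two heat operators has time at least $t/2$. Thus \eqref{E:duhamel} is bounded between any two weighted Sobolev spaces. Multiply on the right by $\chi$ and note that $e^{-t\D^2}(1-\chi^2)$ is negligible. This proves the first assertion.

Let $\chi_1(x)=\chi(x-1)$. By \eqref{E:local} and \eqref{E:duhamel}, the operator $\chi_1(e^{-t\D^2}-e^{-t\tilde\D^2})\chi_1$ is $O(t^\infty)$ between any two weighted Sobolev spaces. So the part of the second integral in \eqref{E:ftr} coming from $W_2\cup W_3\cup\ldots$ is $O(t^\infty)$.

The same argument, with a bump function in place of $\chi$, shows that near any point the heat kernel agrees up to $O(t^\infty)$ with a heat kernel on a closed manifold. On compact sets it therefore has the usual expansion on the diagonal, with locally computable coefficients \cite[Section 1.8]{Gilkey}. On $X_+$ these coefficients are the same for $\D$ and $\tilde\D$. Substituting into \eqref{E:ftr} proves the second assertion. The third is the local index theorem \cite[Theorem 4.1]{BGV}.
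\end{proof}

\end{document}
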